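# On obstructions to the quasipositivity of braids

Claude

*Autonomous unpublished manuscript*

Let $\mathbf B_n$ be the group of braids with $n$ strings and standard generators $\sigma_1,\dots,\sigma_{n-1}$. Let $e:\mathbf B_n\to\mathbb Z$ be the homomorphism with $e(\sigma_i)=1$. A conjugate of $\sigma_1$ is called a *positive band*, and its inverse a *negative band*. A braid is *quasipositive* if it is a product of positive bands. For $n=3$, quasipositivity is recognized by deleting letters from a word (see [15]). We determine the limits, for all $n$, of two standard ways to disprove quasipositivity: additive knot invariants and representations in compact groups.

The closure $\hat X$ of $X\in\mathbf B_n$ is a transverse link in the standard contact sphere, with self-linking number $\operatorname{sl}\hat X=e(X)-n$. For a transverse link $T$, let $\nu(T)$ be the least number of negative bands in a factorization into bands of a braid representing $T$. By [13] and [17], $\nu(\hat X)=0$ if and only if $X$ is quasipositive. For a transverse knot $T$ we set
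$$\delta(T)=g_r(T)-\tfrac12(\operatorname{sl}T+1),$$
where $g_r$ is the least genus of an orientable ribbon surface bounded by the knot.

A factorization of an $n$-braid into $N$ bands, $j$ of them negative, defines a ribbon surface with $-\chi=N-n=\operatorname{sl}+2j$. Hence $\nu(T)\ge\delta(T)$. Moreover, $\delta(T)\ge0$ by the slice-Bennequin inequality [19].

Unlike $\nu$, the number $\delta$ depends only on the topological type and on $\operatorname{sl}$. Comparisons of this kind between the number of negative bands and the defect of a Bennequin type inequality were proposed in [8, 11]. A particular case is Orevkov's question [13]: *is every braid with the minimal number of strings representing a quasipositive link quasipositive?* Hayden [9] proved that at least one such braid is. Iida and Suzuki [10] proved that a link attaining the Bennequin bound for a Seifert surface is strongly quasipositive, but their proof does not preserve the transverse type.

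**Theorem 1.** *To every transverse knot $T$ one can assign a number $d(T)$ so that, for any transverse knots $T_1,\dots,T_k$,*
$$\nu(T_1\#\cdots\#T_k)\le\delta(T_1)+\dots+\delta(T_k)+\max_i d(T_i).$$

Thus the errors do not add up. We write $kT$ for the connected sum of $k$ copies of $T$.

**Corollary 1.** $\lim_{k\to\infty}\nu(kT)/k=\lim_{k\to\infty}\delta(kT)/k$. *In particular, the left hand side depends only on the topological type of $T$ and on $\operatorname{sl}T$.*

*Proof.* Both sequences are subadditive, so the limits exist, and $\nu\ge\delta$. Theorem 1 applied to copies of $jT$ shows that the left hand side is at most $\delta(jT)/j$ for every $j$. ∎

**Corollary 2.** *Let $X$ be a braid with the minimal number of strings representing a quasipositive knot. Then $\nu(k\hat X)$ is bounded independently of $k$. In particular, $k\hat X$ becomes quasipositive after a number of crossing changes which does not depend on $k$.*

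*Proof.* A quasipositive braid representing the knot has $\delta=0$. By [4], $\hat X$ has the maximal self-linking number in its topological type. Hence $\delta(\hat X)=0$. Replacing a negative band by its inverse is a crossing change. ∎

**Corollary 3.** *Let $\varphi$ be a real function on transverse knots such that $\varphi\le\nu$ and $\varphi(kT)\ge k\varphi(T)$ for all $k\ge1$. Then $\varphi\le\delta$.* ∎

So no additive lower bound for $\nu$ can give a negative answer to Orevkov's question for knots. The question itself is **not** settled here. For knots, Corollary 2 reduces it to the assertion that $\nu(kT)$ is unbounded whenever $\nu(T)>0$. This would be a quantitative form of the theorem on connected sums in [16].

We pass to representations. Let $\rho:\mathbf B_n\to G$ be a homomorphism. If $X$ is quasipositive, then $\rho(X)$ is a product of $e(X)$ conjugates of $\rho(\sigma_1)$. For unitary groups this condition is expressed by explicit inequalities on eigenvalues [1]. This is the quasipositivity test of [14], which gave new restrictions on real algebraic curves.

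**Theorem 2.** *There is an absolute constant $c$ with the following property. Let $X\in\mathbf B_n$ and $e(X)\ge cn^3$. Then, for every homomorphism $\rho$ from $\mathbf B_n$ to a compact group, $\rho(X)$ is a product of $e(X)$ conjugates of $\rho(\sigma_1)$. The conjugating elements can be chosen in the closure of $\rho(\mathbf B_n)$.*

**Corollary 4.** *For every $n\ge3$, there are non-quasipositive $n$-braids which pass the test of [14] for all unitary representations of all dimensions, and the same test in all finite groups.*

*Proof.* Take $\sigma_1^{-1}\sigma_2^k$ with $k>cn^3$. It is conjugate to a negative stabilization, so the slice-Bennequin inequality is strict for it, and it is not quasipositive. ∎

Theorem 2 is a consequence of a general fact. Given elements $a_1,\dots,a_r$ of a group $G$, let $|g|$ be the least number of factors needed to write $g$ as a product of elements $uv^{-1}$, where $u$ and $v$ are conjugate in $G$ to the same $a_j$.

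**Theorem 3.** *Let $G$ be a compact group with a dense subgroup $\Gamma=\langle a_1,\dots,a_r\rangle$. Suppose that, for each $j$, some power $a_j^{m_j}$ with $1\le m_j\le m$ is central. Then*
$$|g|\le F(r)+25r^2m\qquad\text{for all } g\in[\Gamma,\Gamma],$$
*where $F(r)$ depends only on $r$.*

**Remark.** For finite $G$, Theorem 3 is due to Nikolov and Segal [12], and no condition on the powers is needed. We use their theorem, and hence the classification of finite simple groups. It is known to imply that products of conjugacy classes in a free group need not be profinitely closed (see [21, §2]). The new case in Theorem 3 is that of Lie groups, with a bound independent of the dimension. There the condition on the powers cannot be dropped, as one sees by taking generators of $SU(2)$ close to $1$. The use of root subgroups in §3 follows [12, §5] and [20].

The proof of Theorem 1 is of a different nature. It is known that sufficiently many stabilizations remove the contact obstructions to isotopies [6] and to concordances [3]. We show that one supply of stabilizations can serve all the summands in turn.

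## §1. Bands and stabilizations

We use the following standard facts.

* Every transverse link is isotopic to a closed braid. Two closed braids are transversely isotopic if and only if they are related by conjugations, positive Markov moves, and their inverses [2, 17].
* The negative Markov move $X\mapsto X\sigma_n^{-1}$ is the *stabilization* of the component of $\hat X$ through the $n$-th position. Up to transverse isotopy, a stabilization depends only on the component. For a knot we denote it by $S$. Two transverse knots of the same topological type become isotopic after some stabilizations of each [5, 6].
* The connected sum of transverse knots is well defined and associative. It is represented by the product of two braids placed side by side with one common string. We have $S(V\#T)=S(V)\#T=V\#S(T)$, and $\operatorname{sl}+1$ is additive [5].
* Every oriented ribbon surface is isotopic to the surface defined by a factorization of a braid into bands [18].

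For $X\in\mathbf B_n$ and $Y\in\mathbf B_{n+1}$, we write $X\prec Y$ if $Y$ is conjugate to $Xs$, where $s=v\sigma_nv^{-1}$ and $v\in\mathbf B_n$. This is the positive Markov move on conjugacy classes.

**Lemma 1.** *If $\hat X$ and $\hat X'$ are transversely isotopic, then there is a braid $Z$ with $X\prec\dots\prec Z$ and $X'\prec\dots\prec Z$ (chains of length zero mean conjugacy).*

*Proof.* By induction on the length of a sequence of Markov moves, it suffices to show that $Xs_1$ and $Xs_2$, where $s_i=v_i\sigma_nv_i^{-1}$, have a common successor. Let $\tau=\sigma_{n+1}$ and $Z=Xs_1\cdot\tau s_2\tau^{-1}$.

The element $\tau$ commutes with $\mathbf B_n$, and $\tau^{\pm1}\sigma_n\tau^{\mp1}=\sigma_n^{\mp1}\tau\sigma_n^{\pm1}$. Hence both $\tau s_2\tau^{-1}$ and $\tau^{-1}s_1\tau$ are conjugate to $\tau$ by elements of $\mathbf B_{n+1}$. The first fact gives $Xs_1\prec Z$. The second one gives $Xs_2\prec Z$, because
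$$\tau^{-1}Z\tau=Xs_2\cdot s_2^{-1}(\tau^{-1}s_1\tau)s_2.\qquad∎$$

We write $L\to L'$ if there is a braid $X$ representing $L$ such that $L'$ is represented either by $Xh$ with a positive band $h$, or by $X$ with one trivial string added. We write $L\Rightarrow L'$ if $L'$ is obtained from $L$ by finitely many such steps.

**Lemma 2.** *If $L\Rightarrow L'$, then $\nu(L')\le\nu(L)$.*

*Proof.* Adding a trivial string does not increase $\nu$. So let $L=\hat X$ and $L'=\widehat{Xh}$.

Choose a braid $X'$ representing $L$ which has a factorization with $\nu(L)$ negative bands, and take $Z$ from Lemma 1. Since $X'\prec\dots\prec Z$, the braid $Z$ also has a factorization with $\nu(L)$ negative bands.

If $X_1=w^{-1}Xsw$ is a successor of $X$, then $Xh\prec X_1h_1$ with the positive band $h_1=w^{-1}s^{-1}hsw$. Repeating this along the chain $X\prec\dots\prec Z$, we see that $L'$ is represented by $Zh'$ with a positive band $h'$. ∎

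A band acts on the positions of the strings by a transposition. We call the two transposed positions its *feet*. The next lemma says that a negative band can be paid for with one stabilization.

**Lemma 3.** *Let $h$ be a positive band, and let $L$ be the stabilization of $\hat X$ on a component passing through a foot of $h$. Then $L\to\widehat{Xh^{-1}}$.*

*Proof.* Conjugating $X$ and $h$ simultaneously, we may assume that $h=\sigma_{n-1}$ and that the chosen foot is $n$. Then $L$ is represented by $X\sigma_n^{-1}$. Set $s=\sigma_{n-1}\sigma_n\sigma_{n-1}^{-1}=\sigma_n^{-1}\sigma_{n-1}\sigma_n$. We have
$$X\sigma_n^{-1}\cdot s=Xs\,\sigma_{n-1}^{-1}.$$
The right hand side is conjugate to $\sigma_{n-1}^{-1}X\cdot s$, which is a successor of $Xh^{-1}$. ∎

## §2. Proof of Theorem 1

For $X\in\mathbf B_n$ and $a\in\mathbb Z_{\ge0}^n$, let $X[a]$ be the link obtained from $\hat X$ by stabilizing, for each $p$, the component through the position $p$ exactly $a_p$ times. It depends only on the sums of $a$ over the components.

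There is a braid $t_a$, independent of $X$, such that $X[a]$ is the closure of $t_aX$. It is a product of negative bands, each of which joins a prescribed position to a new string. Let $1_p$ denote the $p$-th basis vector. For a positive band $h$ and a foot $p$ of $h$, we obtain
$$X[a]\to(Xh)[a],\qquad X[a+1_p]\to(Xh^{-1})[a].\tag{1}$$
The first relation holds by definition, and the second one is Lemma 3 applied to $t_aX$.

**Lemma 4.** *Suppose that $\hat Y$ is a knot and that $Y$ has a factorization into bands with $m$ negative ones. Then $S^m(V)\Rightarrow V\#\hat Y$ for every transverse knot $V$.*

*Proof.* Let $Y=b_1\cdots b_N\in\mathbf B_n$. We first rearrange the factorization by the Hurwitz moves $(x,y)\mapsto(y,y^{-1}xy)$. They preserve the number of negative bands and the group generated by the transpositions of the bands. This group is transitive because $\hat Y$ is a knot.

Suppose that $j<n$ and that the transpositions of $b_1,\dots,b_{j-1}$ involve only a $j$-element set $M\ni n$, their product being a cycle on $M$. By transitivity, some later band has exactly one foot in $M$. We move it, unchanged, to the $j$-th place. By induction, we may assume that, for $j<n$, the band $b_j$ joins the component through the position $n$ to a new trivial component.

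Let $X_0$ be a braid for $V$ placed on the strings $n,n+1,\dots$, the first $n-1$ strings being trivial. Set $X_j=X_0b_1\cdots b_j$. Then $\hat X_{n-1}$ is a knot and $\hat X_N=V\#\hat Y$. Let $m_j$ be the number of negative bands among $b_{j+1},\dots,b_N$.

Adding trivial strings gives $S^m(V)\Rightarrow X_0[m1_n]$. For $j<n$, one foot of $b_j$ lies on the component of $\hat X_{j-1}$ through the position $n$. Hence (1) gives
$$X_{j-1}[m_{j-1}1_n]\to X_j[m_j1_n].$$

For each negative band $b_i$ with $i\ge n$, choose a foot $p_i$. For $j\ge n-1$, let $a^{(j)}$ be the sum of the vectors $1_{p_i}$ over the negative bands with $i>j$. Since $\hat X_{n-1}$ is a knot,
$$X_{n-1}[m_{n-1}1_n]=X_{n-1}[a^{(n-1)}].$$
By (1), $X_{j-1}[a^{(j-1)}]\to X_j[a^{(j)}]$ for $j\ge n$. It remains to note that $a^{(N)}=0$. ∎

Now let $T$ be a transverse knot. Take a ribbon surface of genus $g_r(T)$ bounded by its topological type, and realize this surface by a factorization of a braid into bands. A negative Markov move adds one string and one negative band, and does not change the genus.

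Hence there is a number $d(T)$ such that, for every $d\ge d(T)$, the knot $S^d(T)$ is represented by a factorization whose surface has genus $g_r(T)$. If this factorization has $m$ negative bands, then
$$2g_r(T)-1=\operatorname{sl}T-2d+2m,$$
that is, $m=\delta(T)+d$. By Lemma 4,
$$S^{\delta(T)+d}(V)\Rightarrow S^d(V\#T)\qquad\text{for all } V \text{ and all } d\ge d(T).\tag{2}$$
Thus $\delta(T)$ stabilizations are spent, and the other $d$ are returned.

Let $d=\max_i d(T_i)$ and $D_j=\delta(T_{j+1})+\dots+\delta(T_k)\ge0$. Let $U$ be the closure of the $1$-braid. Applying (2) $k$ times, we obtain
$$S^{D_0+d}(U)\Rightarrow S^{D_1+d}(T_1)\Rightarrow S^{D_2+d}(T_1\#T_2)\Rightarrow\dots\Rightarrow S^d(T_1\#\cdots\#T_k).$$
Further, $S(V)\Rightarrow V$ for every $V$, since two positive bands transform $X\sigma_n^{-1}$ into $X\sigma_n$. The first knot in the chain is the closure of $\sigma_1^{-1}\sigma_2^{-1}\cdots\sigma_{D_0+d}^{-1}$. So Lemma 2 gives $\nu(T_1\#\cdots\#T_k)\le D_0+d$. Theorem 1 is proven.

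## §3. Twisted commutators in compact Lie groups

Let $\alpha$ be an automorphism of a compact Lie group $H$. We denote by $K_\alpha$ the set of all conjugates of the elements $x^{-1}\alpha(x)$, $x\in H$. It contains $1$. It is closed under inversion, because $\alpha(x)^{-1}x$ is conjugate to $x\alpha(x^{-1})$. We write $K_\alpha^N$ for the set of products of $N$ elements of $K_\alpha$.

**Lemma 5.** *If a closed connected semisimple subgroup $M\subset H$ commutes elementwise with $\alpha(M)$, then $M\subset K_\alpha^2$.*

*Proof.* Let $x,y\in M$ and $z=x^{-1}\alpha(x)$. Then $z\cdot yz^{-1}y^{-1}=x^{-1}yxy^{-1}$. By Gotô's theorem [7], every element of a compact connected semisimple group is a commutator. ∎

**Lemma 6.** *Let $H=SU(2)$, and let $\alpha\ne1$ have order at most $m$. Then $H=K_\alpha^m$.*

*Proof.* We may assume that $\alpha$ is the conjugation by $t=\operatorname{diag}(e^{i\varphi/2},e^{-i\varphi/2})$ with $2\pi/m\le\varphi\le\pi$. The map $x\mapsto x^{-1}txt^{-1}$ takes the values $1$ and $t^{-2}$. By continuity of the trace, $K_\alpha$ contains all matrices with eigenvalues $e^{\pm i\psi}$, $0\le\psi\le\varphi$. Every element of $SU(2)$ is the $m$-th power of such a matrix. ∎

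**Lemma 7.** *Let $H$ be a simply connected compact simple Lie group, and let $\alpha$ have order at most $m$. Suppose that the fixed subalgebra of $\alpha$ has codimension at least $(\dim H)/r$. Then $H=K_\alpha^{19rm}$.*

*Proof.* An automorphism of finite order preserves a maximal torus $\mathbb T$ and a Weyl chamber. So $\alpha$ acts on the roots by a symmetry of the Dynkin diagram. Every element of $H$ is conjugate into $\mathbb T$, hence it suffices to cover $\mathbb T$.

Let $\ell$ be the rank, and let $H_\beta\cong SU(2)$ be the subgroup corresponding to a root $\beta$. If $\alpha$ fixes $\beta$, then it acts on the root space by a scalar $\lambda_\beta$. When $\lambda_\beta\ne1$, Lemma 6 applies to $H_\beta$. Note that $m\ge2$.

*Case 1.* $\ell<14r$. If $\alpha$ is not the identity on $\mathbb T$, then $\{t^{-1}\alpha(t)\mid t\in\mathbb T\}$ is a nontrivial subtorus contained in $K_\alpha$. Otherwise $\lambda_\beta\ne1$ for some $\beta$, and the circle $\mathbb T\cap H_\beta$ is contained in $K_\alpha^m$.

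The Weyl group acts irreducibly on the Lie algebra of $\mathbb T$. So, in both cases, $\mathbb T$ is a product of at most $\ell$ conjugates of this subtorus, and $\mathbb T\subset K_\alpha^{\ell m}$.

*Case 2.* $\ell\ge14r$. Then $H$ is classical, and we use the standard coordinates for its roots. Let us call a *matching* a set of roots of the form $\pm e_i\pm e_j$, $i\ne j$, with pairwise disjoint pairs of indices. The corresponding subgroups $H_\beta$ commute with each other. We call their product the *group of the matching*.

Set $q=\lceil\ell/(16r)\rceil$; then $4q\le\ell$. We claim that the group of some matching of $q$ roots is contained in $K_\alpha^m$.

Suppose first that $H$ has type $A_\ell$ and $\alpha(e_i)=-e_{\ell+2-i}$. Let $M$ be the group of the matching $e_1-e_2,\dots,e_{2q-1}-e_{2q}$. It commutes with $\alpha(M)$, so the claim follows from Lemma 5.

In all the other cases, $\alpha$ fixes every root $\pm e_i\pm e_j$ with $i,j\ne\ell$. The torus and the remaining roots contribute at most $7\ell$ to $\dim H$. Since $\dim H\ge\ell^2$, the number of roots of the above form with $\lambda_\beta\ne1$ is at least
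$$\ell^2/r-7\ell\ge\ell^2/(2r).$$
Take a maximal matching consisting of such roots, and let $p$ be its size. Each such root involves one of its $2p$ indices, and each index occurs in at most $4\ell$ of them. Hence $8p\ell\ge\ell^2/(2r)$, and so $p\ge q$. The claim follows by applying Lemma 6 simultaneously to $q$ commuting subgroups.

Since $2q<\ell$, the Weyl group maps any matching of at most $q$ roots into the chosen one, up to the signs of the roots. The Lie algebra of $\mathbb T$ is spanned by the directions of the roots $e_i-e_{i+1}$ together with, in the types $B$, $C$, $D$, the root $e_{\ell-1}+e_\ell$.

The roots $e_i-e_{i+1}$ with $i$ of a given parity split into at most $8r+1$ matchings of size at most $q$. So the whole spanning set splits into at most $16r+3\le19r$ such matchings. Therefore $\mathbb T\subset K_\alpha^{19rm}$. ∎

## §4. Proofs of Theorems 2 and 3

The theorem of Nikolov and Segal [12, Theorem 1.2] says, in particular, the following. There is a number $f$, depending only on $s$, such that every finite group $G$ with a symmetric generating set $y_1,\dots,y_s$ satisfies
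$$[G,G]=\big([G,y_1]\cdots[G,y_s]\big)^f,\qquad\text{where } [G,y]=\{x^{-1}y^{-1}xy\mid x\in G\}.$$
We apply it to $a_1^{\pm1},\dots,a_r^{\pm1}$ and set $F=F(r)=2rf$. Let $w:G^F\to G$ be the map given by the product on the right. Its values satisfy $|w|\le F$.

**Lemma 8.** *If $\Gamma=\langle a_1,\dots,a_r\rangle$ is virtually abelian, then $[\Gamma,\Gamma]\subset w(\Gamma^F)$.*

*Proof.* Let $A$ be an abelian normal subgroup of finite index. For $x\in\Gamma^F$ and $a\in A^F$, we have $w(xa)=w(x)\phi_x(a)$, where $\phi_x:A^F\to A$ is a homomorphism. So $w(\Gamma^F)$ is a finite union of cosets $w(x)B_x$ of subgroups $B_x\subset A$.

Let $A_j=\{a^{j!}\mid a\in A\}$. The quotients $\Gamma/A_j$ are finite. Hence any $g\in[\Gamma,\Gamma]$ lies in $w(\Gamma^F)A_j$ for every $j$. Therefore, for one of our finitely many $x$, it lies in $w(x)B_xA_j$ for every $j$. Since $A/B_x$ is a finitely generated abelian group, $\bigcap_jB_xA_j=B_x$. ∎

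*Proof of Theorem 3.* The set $\{g\mid|g|\le N\}$ is compact, and it is mapped onto the analogous set in every quotient of $G$. By the Peter–Weyl theorem, we may therefore assume that $G$ is a Lie group.

Let $G^0$ be the identity component and $H_0=[G^0,G^0]$. This is a closed connected semisimple normal subgroup, and $G/H_0$ is virtually abelian. By Lemma 8, every element of $[\Gamma,\Gamma]$ is the product of a value of $w$ and an element of $H_0$. It remains to prove that $|g|\le25r^2m$ for $g\in H_0$.

Let $H$ be the universal cover of $H_0$. Conjugation by $a_j$ lifts to an automorphism $\alpha_j$ of $H$ of order at most $m$. The image in $G$ of any element of $K_{\alpha_j}$ has the form $uv^{-1}$ with $u,v$ conjugate to $a_j$.

A vector in the Lie algebra of $H$ which is fixed by all the $\alpha_j$ is fixed by $G$, because $\Gamma$ is dense. So it is central, and hence it is zero. Therefore we can assign to every simple factor $H'$ of $H$ an index $j$ such that one of the following holds:

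(i) $\alpha_j(H')\ne H'$;

(ii) $\alpha_j(H')=H'$, and the fixed subalgebra of $\alpha_j$ in $H'$ has codimension at least $(\dim H')/r$.

Fix $j$. Color the cycles of the permutation induced by $\alpha_j$ on the factors with three colors, so that a factor which is moved has a color different from that of its image. This divides the factors of type (i) with index $j$ into three classes. By Lemma 5, the product of the factors in each class lies in $K_{\alpha_j}^2$.

By Lemma 7, applied to all the factors of type (ii) with index $j$ simultaneously, their product lies in $K_{\alpha_j}^{19rm}$. Summing over $j$, we get $|g|\le r(6+19rm)\le25r^2m$. ∎

*Proof of Theorem 2.* We may assume that $n\ge2$ and that $\rho(\mathbf B_n)$ is dense in $G$. The group $\mathbf B_n$ is generated by $\xi=\sigma_1\cdots\sigma_{n-1}$ and $\xi\sigma_1$, and
$$\xi^n=(\xi\sigma_1)^{n-1}=\Delta^2$$
is central. So Theorem 3 applies with $a_1=\rho(\xi)$, $a_2=\rho(\xi\sigma_1)$, $m_1=n$, $m_2=n-1$. Set $N=F(2)+100n$.

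If $u$ and $v$ are conjugate to $a_j$, then
$$uv^{-1}\rho(\Delta^2)=uv^{m_j-1}.$$
This is a product of $m_j$ conjugates of $a_j$, hence a product of $n(n-1)$ conjugates of $\rho(\sigma_1)$.

Let $Y\in[\mathbf B_n,\mathbf B_n]$. By Theorem 3, $\rho(Y)$ is a product of exactly $N$ elements $uv^{-1}$, some of which may be trivial. Hence $\rho(Y\Delta^{2N})$ is a product of $Nn(n-1)$ conjugates of $\rho(\sigma_1)$.

Finally, if $l=e(X)-Nn(n-1)\ge0$, then $X=\sigma_1^{\,l}\,Y\Delta^{2N}$ with $e(Y)=0$, that is, with $Y\in[\mathbf B_n,\mathbf B_n]$. Thus Theorem 2 holds with $c=100+F(2)$. ∎

## References

1. S. Agnihotri, C. Woodward, *Eigenvalues of products of unitary matrices and quantum Schubert calculus*, Math. Res. Lett. **5** (1998), 817–836.
2. D. Bennequin, *Entrelacements et équations de Pfaff*, Astérisque **107–108** (1983), 87–161.
3. G. Dimitroglou Rizell, R. Golovko, *Instability of Legendrian knottedness, and non-regular Lagrangian concordances of knots*, preprint (2024).
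4. I. Dynnikov, M. Prasolov, *Bypasses for rectangular diagrams. A proof of the Jones conjecture and related questions*, Trans. Moscow Math. Soc. **74** (2013), 97–144.
5. J. Etnyre, *Legendrian and transversal knots*, Handbook of Knot Theory, Elsevier, 2005, 105–185.
6. D. Fuchs, S. Tabachnikov, *Invariants of Legendrian and transverse knots in the standard contact space*, Topology **36** (1997), 1025–1053.
7. M. Gotô, *A theorem on compact semi-simple groups*, J. Math. Soc. Japan **1** (1949), 270–272.
8. J. Hamer, T. Ito, K. Kawamuro, *Positivities of knots and links and the defect of Bennequin inequality*, Exp. Math. **31** (2022).
9. K. Hayden, *Minimal braid representatives of quasipositive links*, Pacific J. Math. **295** (2018), 421–427.
10. N. Iida, T. Suzuki, *Bennequin-sharp links are strongly quasipositive*, arXiv:2611.38740.
11. T. Ito, K. Kawamuro, *The defect of Bennequin–Eliashberg inequality and Bennequin surfaces*, Indiana Univ. Math. J. **68** (2019).
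12. N. Nikolov, D. Segal, *Generators and commutators in finite groups; abstract quotients of compact groups*, Invent. Math. **190** (2012), 513–602.
13. S. Yu. Orevkov, *Markov moves for quasipositive braids*, C. R. Acad. Sci. Paris, Sér. I **331** (2000), 557–562.
14. S. Yu. Orevkov, *Quasipositivity test via unitary representations of braid groups and its applications to real algebraic curves*, J. Knot Theory Ramifications **10** (2001), 1005–1023.
15. S. Yu. Orevkov, *On the Hurwitz action on quasipositive factorizations of 3-braids*, arXiv:1409.4726.
16. S. Yu. Orevkov, *Quasipositive braids and connected sums*, arXiv:1906.03454.
17. S. Yu. Orevkov, V. V. Shevchishin, *Markov theorem for transversal links*, J. Knot Theory Ramifications **12** (2003), 905–913.
18. L. Rudolph, *Braided surfaces and Seifert ribbons for closed braids*, Comment. Math. Helv. **58** (1983), 1–37.
19. L. Rudolph, *Quasipositivity as an obstruction to sliceness*, Bull. Amer. Math. Soc. **29** (1993), 51–59.
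20. A. Stolz, A. Thom, *On the lattice of normal subgroups in ultraproducts of compact simple groups*, arXiv:1207.0977.
21. A. Thom, *Finitary approximations of groups and their applications*, arXiv:1712.01052.
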